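# Minimax designs and estimators for informative subsampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Informative subsampling keeps $n$ of $N$ observations, with probabilities that may depend on the responses. Wang and Kim (2022) showed that, for given probabilities, the maximum sampled conditional likelihood estimator (MSCLE) is optimal within a class of estimating equations. We optimize over all estimators and all sequentially adaptive subsampling probabilities at once. We determine the local asymptotic minimax mean squared error, including its constant, and attain it without knowledge of the parameter or the covariate distribution. Under a tail condition, the result holds whether or not $n/N$ tends to zero. We also characterize the A-optimal probabilities for the MSCLE. With these probabilities, the trace of its asymptotic variance is at most four times the minimax value, and four is the best constant. When every nonzero linear combination of the score is unbounded and $n=o(N)$, the minimax risk is of smaller order than $1/n$.

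## 1 Introduction

A subsampling method for massive data consists of a rule for selecting observations and an estimator computed from them. Most of the literature fixes one of the two and optimizes the other.

For the inverse probability weighted (IPW) estimator, optimal probabilities were derived by Wang et al. (2018), Ting and Brochu (2018) and Ai et al. (2021). Wang and Xi (2026) studied the second-order cost of learning them. Fan et al. (2022) and Su et al. (2023) reduced the variance further with moments of the full data, which are additional to the subsample.

For fixed probabilities, weighting is usually inefficient. Building on work for logistic regression (Fithian and Hastie, 2014; Wang, 2019; Han et al., 2020), Wang and Kim (2022) proposed the MSCLE for general parametric models. They proved that it has the smallest asymptotic variance among solutions of conditionally unbiased estimating equations. Morikawa et al. (2022) obtained the semiparametric efficiency bound for a fixed Poisson design and observed that knowledge of $N$ can lower it. The best probabilities for the MSCLE were left undetermined by Wang and Kim (2022, Appendix B.1).

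In this paper we find the smallest risk that can be achieved when both parts of the method are free. It is $\{1+o(1)\}V(n/N)/N$, where $V$ has an explicit variational formula. The lower bound allows each sampling probability to depend on everything retained so far, and it places no condition on the estimator. The matching procedure counts its pilot sample against the budget.

The result locates the MSCLE precisely. Its best probabilities are given by a threshold rule. With them, its variance equals the minimax value in normal linear regression and is within a sharp factor of four in general. The choice of probabilities can change the rate. In linear regression with normal covariates and $n=o(N)$, the minimax risk has order $1/\{n\log^2(N/n)\}$, whereas the gradient norm probabilities used by Wang and Kim (2022) give order $1/n$.

Several ideas come from other areas. The closest result in form is that of Steinberger (2024), who proved an efficiency bound over sequential locally private mechanisms and attained it in two steps for a scalar parameter. Armstrong (2022) and Li and Simchi-Levi (2026) gave such bounds for adaptive treatment assignment. Our lower bound applies the van Trees inequality (Gill and Levit, 1995) to conditional expectations of the score, as in Barnes et al. (2020). Threshold rules are familiar from sensor censoring (Rago et al., 1996), online regression (Berberidis et al., 2016) and noninformative subsampling (Pronzato and Wang, 2021). The difficulties specific to our problem are the unspecified covariate distribution and a vanishing sampling ratio, under which the optimal design depends on tail events that a uniform pilot sample may never see.

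Section 2 defines the procedures and the function $V$. Section 3 states the minimax theorem, and Section 4 describes a procedure that attains it. Section 5 treats the MSCLE, Section 6 gives examples, and Section 7 discusses limitations. All proofs are in the appendix.

## 2 Subsampling procedures and their information

Let $z_i=(x_i,y_i)$, $i=1,\dots,N$, be independent with law $P_{\theta,G}$. Under this law, $x$ has an unspecified distribution $G$, and $y$ has conditional density $f(y\mid x;\theta)$ with $\theta\in\Theta\subset\mathbb R^d$. Write $\ell=\log f$, and let $s_\theta=\dot\ell(\theta;z)$ be the score.

We fix a point $(\theta_0,G_0)$ with law $P_0$, and put $s=s_{\theta_0}$ and $F=E(ss^T)$. Expectations are under $P_0$ unless another law is indicated. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|g\|_\infty=\sup\|g\|$.

A **procedure** reads the data in order and may use an independent random seed $W$. It keeps $z_i$, setting $\delta_i=1$, with probability $\pi_i(z_i)\in[0,1]$, and it records $O_i=(\delta_i,\delta_iz_i)$. The function $\pi_i$ may depend on $W$ and $O_1,\dots,O_{i-1}$ in any measurable way. The estimator $\hat\theta$ is any function of $W,O_1,\dots,O_N$. This covers one-pass Poisson subsampling with any number of pilot stages.

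The minimax risk is described by simpler objects. A **design** $\Lambda$ is a finite list of weights $\alpha_j$ summing to one and functions $\pi_j(z)\in[0,1]$. A label $T$ is drawn independently of $z$ with $\Pr(T=j)=\alpha_j$, and $z$ is kept with probability $\pi_T(z)$. The record is $O=(T,\delta,\delta z)$ and the cost is $c(\Lambda)=E\delta$.

An **influence function** for $\Lambda$ is a square integrable $\xi(O)\in\mathbb R^d$ such that
$$E(\xi\mid x)=0,\qquad E(\xi s^T)=I .$$
For $0<\rho\le1$, define
$$V(\rho)=\inf\{E\|\xi\|^2:\ \xi\text{ is an influence function for a design of cost at most }\rho\}.\tag{1}$$
The estimating equations of Wang and Kim (2022) correspond to a single given $\pi$ and to functions $\xi$ that vanish when $\delta=0$.

For a square integrable $g(z)\in\mathbb R^d$, let
$$I_\Lambda(g)=E\|E(g\mid O)-Eg\|^2,\qquad |g|_\rho^2=\sup_{c(\Lambda)\le\rho}I_\Lambda(g).$$
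When $g$ is a score, $I_\Lambda(g)$ is the trace of the Fisher information in one record. The functional $|\cdot|_\rho$ is a seminorm.

**Proposition 1.** *Suppose that $E(s\mid x)=0$ and that $F$ is finite and positive definite. Then*
$$V(\rho)=\sup_{U,H}\frac{(\operatorname{tr}U)^2}{|U^Ts+H(x)|_\rho^2},\tag{2}$$
*where $U$ ranges over nonzero $d\times d$ matrices and $H$ over square integrable $\mathbb R^d$-valued functions. Moreover,*
$$|g|_\rho^2=\min_{\lambda\ge0}\Big[\lambda\rho+\sup_{a\in\mathbb R^d}\big\{E(\|g-a\|^2-\lambda)_+-\|a-Eg\|^2\big\}\Big].\tag{3}$$

In (2), $H$ is a perturbation of the covariate distribution. The term in braces in (3) comes from the rule that discards an observation when $g$ falls in a ball centered at $a$.

## 3 Asymptotic results

Let $n=n_N\le N$ tend to infinity, and put $\rho=n/N$.

**Assumption 1.** The set $\Theta$ is compact and convex, with $\theta_0$ in its interior. The density $f$ is positive and twice continuously differentiable in $\theta$. There is a function $M(z)\ge1$ such that $\|\dot\ell\|\le M$ and $\|\ddot\ell\|\le M^2$ on $\Theta$.

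**Assumption 2.** The matrix $F$ is positive definite, and $P_{\theta,G_0}\ne P_0$ for $\theta\ne\theta_0$.

**Assumption 3.** There is a sequence $L=L_N$ with $\log n\le L=n^{o(1)}$ such that
$$\sup_{\theta\in\Theta}E_{\theta,G_0}\{M^2\,1(M>L)\}=o(\rho).$$

Assumption 3 trades the tails of the model against the size of $N/n$. It holds in each of the following cases, with the conditions on $M$ understood uniformly in $\theta$.

- The ratio $n/N$ is bounded away from zero and $M^2$ is uniformly integrable.
- All moments of $M$ are finite and $n\ge N^\gamma$ for some $\gamma>0$.
- $E\exp(M^\beta)$ is finite for some $\beta>0$, and $\log\log N=o(\log n)$.
- $M$ is bounded, and $n$ tends to infinity at any speed.

No third derivative is needed, and no condition is imposed on the sampling probabilities. The assumptions make $M^2$ uniformly integrable. Hence the usual identities $E_{\theta,G_0}(s_\theta\mid x)=0$ and $E\ddot\ell(\theta_0;z)=-F$ hold.

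We measure risk over the neighborhood
$$\mathcal N_N=\{(\theta,G):\ \|\theta-\theta_0\|\le n^{-1/3},\ \|dG/dG_0-1\|_\infty\le n^{-1/3}\}.$$
Let $\mathcal A_N$ be the class of procedures with $E_{\theta,G}\sum_i\delta_i\le n$ on $\mathcal N_N$.

**Theorem 2.** *Let Assumptions 1–3 hold.*

*(i) No procedure improves on $V(n/N)/N$, even for a truncated loss:*
$$\lim_{B\to\infty}\liminf_{N\to\infty}\ \inf_{\mathcal A_N}\ \sup_{\mathcal N_N}\ E_{\theta,G}\min\Big\{\frac{N\|\hat\theta-\theta\|^2}{V(n/N)},\,B\Big\}\ge1 .$$

*(ii) The procedure in Section 4 depends only on $f,\Theta,n,N$ and $L$. It never keeps more than $n$ observations, and*
$$\limsup_{N\to\infty}\ \sup_{\mathcal N_N}\ \frac{N\,E_{\theta,G}\|\hat\theta-\theta\|^2}{V(n/N)}\le1 .$$

*In particular, the minimax mean squared error over $\mathcal N_N$ is $\{1+o(1)\}V(n/N)/N$.*

The loss $\|A(\hat\theta-\theta)\|^2$ for a fixed nonsingular matrix $A$ is covered by reparametrization.

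Assumption 3 cannot be deleted. The next result shows that, for the third case listed above, the range of $n$ cannot be extended to any fixed power of $\log N$.

**Proposition 3.** *For every $\gamma>0$, there is a model satisfying Assumptions 1 and 2, with $\sup_\theta E_{\theta,G_0}\exp(M^\beta)<\infty$ for some $\beta>0$, that has the following property. Along a sequence with $n\asymp(\log N)^\gamma$, the minimax risk over $\mathcal N_N$ divided by $V(n/N)/N$ tends to infinity.*

**Remark.** Some restriction on the memory of the sampler is also necessary. A sampler that remembers discarded observations could compute their maximum likelihood estimator and write its leading $O(\log N)$ binary digits into the last indicators $\delta_i$. Methods that use full-data moments lie outside $\mathcal A_N$ for a similar reason.

## 4 Estimated subsampling designs

The optimal design depends on $\theta$ and on the tails of $G$. We build a short list of candidates from a pilot estimate, evaluate them on a small part of the data, and apply the best mixture to the rest. Put
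$$J=\lceil(\log n/\log L)^{1/3}\rceil,\qquad R=L^J .$$
Then $J\to\infty$ and $R^J=n^{o(1)}$. The description below applies once $N$ is large enough for the steps to fit.

**Step 1: pilot.** Keep $k=\lceil\log n\rceil$ consecutive groups of $\lfloor n/(kL)\rfloor$ observations. Take the coordinatewise median of their maximum likelihood estimators, round it to $n^{-1}\mathbb Z^d$, and project it onto $\Theta$. Call the result $\tilde\theta$.

Let $\tilde\sigma(z)$ be $s_{\tilde\theta}(z)$ rounded to $R^{-1}\mathbb Z^d$ when $\|s_{\tilde\theta}\|\le R$, and zero otherwise. Let $\tilde E(\cdot\mid x)$ denote conditional expectation under $f(\cdot\mid x;\tilde\theta)$.

**Step 2: candidates.** A *frame* consists of

- weights $\alpha_1,\dots,\alpha_J\in(\rho/R)\mathbb Z\cap[0,\rho L]$, with $\alpha_0=1-\sum_{j\ge1}\alpha_j\ge0$;
- vectors $q_1,\dots,q_J\in R^{-1}\mathbb Z^d$ of norm at most $L^2$, with $q_0=0$;
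- a vector $b\in(\rho/R^2)\mathbb Z^d$ of norm at most $\rho L^2$.

A *rule* for the frame consists of functions $\pi_j\in[0,1]$ and $u_j\in\mathbb R^d$ of $(x,\tilde\sigma)$, for $j=0,\dots,J$. They must satisfy $\|u_j\|\le L^2$ and
$$\tilde E(\delta u_T\mid x)=b\quad\text{for every }x.\tag{4}$$
The *profile* of a rule is
$$\phi(x)=\tilde E\big[\delta\,\big(1,\ u_T\tilde\sigma^T,\ \|u_T+q_T\|^2-\|q_T\|^2\big)\bigm|x\big]\in\mathbb R^{d^2+2}.$$
Its first coordinate is denoted by $\phi_1$. For large $N$, $\|\phi\|\le R^2\phi_1$.

Take an $R^{-3}$-net of the unit sphere of $\mathbb R^{d^2+2}$ with $R^{O(1)}$ points. For each frame and each point $e$ of the net, the *candidate* is a rule that maximizes $e^T\phi(x)-\phi_1(x)/R$ at every $x$. There are $R^{O(J)}=n^{o(1)}$ candidates, and their construction does not involve $G$.

**Step 3: evaluation.** Let $m=\lceil\sqrt n\rceil$. For each candidate, let $h(x)\in[0,1]$ run through the positive and negative parts of the coordinates of $\phi/R^2$.

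For each $h$, take a fresh block of $\lceil mn^{1/5}/\rho\rceil$ observations. Keep each with probability $h(x)$ until $m$ have been kept. Estimate $E_Gh$ by $m$ divided by the number inspected, or by zero if the quota is not reached. This gives an estimate $(\hat c,\hat D,\hat S)$ of $\Phi=E_G\phi=(c,D,S)$. Both are extended linearly to mixtures of candidates from the same frame.

**Step 4: estimation.** Choose a frame and a mixture of its candidates to minimize $\hat S+E\|q_T\|^2$ subject to
$$\hat c\le(1-4/L)\rho,\qquad \|\hat D-\rho I\|\le\rho R^{-1/2}.$$
For each of the $N'$ remaining observations, draw a candidate from the mixture and a label, and sample accordingly. Let $u_{(i)}$ and $q_{(i)}$ be the resulting values of $u_T$ and $q_T$. The estimator is the projection onto $\Theta$ of
$$\tilde\theta+\frac1{N'\rho}\sum_i\big\{\delta_iu_{(i)}+q_{(i)}-b-Eq_T\big\}.\tag{5}$$
If no mixture is feasible, or if the total number kept is about to exceed $n$, stop and return $\tilde\theta$.

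## 5 Optimal subsampling probabilities for the MSCLE

For a single probability $\pi$, let
$$\Sigma(\pi)=E\big[\pi\{s-m_\pi(x)\}\{s-m_\pi(x)\}^T\big],\qquad m_\pi(x)=\frac{E(\pi s\mid x)}{E(\pi\mid x)},$$
with $0/0=0$. Under the conditions of Wang and Kim (2022), the MSCLE has asymptotic variance $\Sigma(\pi)^{-1}/N$. Define
$$V_S(\rho)=\inf_{E\pi\le\rho}\operatorname{tr}\Sigma(\pi)^{-1}.$$
We allow $\pi$ to vanish. Replacing $\pi$ by the positive probability $(1-\varepsilon)\pi+\varepsilon\rho$ multiplies the criterion by at most $(1-\varepsilon)^{-1}$.

**Theorem 4.** *Under the conditions of Proposition 1, the following statements hold.*

*(i) The infimum $V_S(\rho)$ is attained with $E\pi=\rho$. A probability with $E\pi=\rho$ attains it if and only if $\Sigma=\Sigma(\pi)$ is nonsingular and there are $\lambda\ge0$ and a square integrable $m(x)$ such that, almost surely, $E[\pi\{s-m(x)\}\mid x]=0$ and*
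$$\pi(z)=\begin{cases}1,&\|\Sigma^{-1}\{s-m(x)\}\|>\lambda,\\ 0,&\|\Sigma^{-1}\{s-m(x)\}\|<\lambda.\end{cases}\tag{6}$$

*(ii) For every $\rho\in(0,1]$, $V(\rho)\le V_S(\rho)\le4V(\rho)$. The constant $4$ cannot be reduced.*

*(iii) If $u^Ts$ is essentially bounded for some $u\ne0$, then $V(\rho)\asymp1/\rho$. Otherwise, $\rho V(\rho)\to0$ as $\rho\to0$.*

Wang and Kim (2022) obtain variances of exact order $1/n$. By Theorems 2 and 4, this order is optimal for $n=o(N)$ precisely when some nonzero linear combination of the score is bounded. In all other cases, a method with variance of order $1/n$ has asymptotic relative efficiency zero.

## 6 Generalized linear models

### 6.1 Example: linear regression

Let $y=x^T\theta+e$, where $e$ is standard normal and independent of $x$. Then $V(\rho)=V_S(\rho)$ for every $\rho$. The optimal rule keeps an observation when
$$|y-x^T\theta_0|\,\|\Sigma^{-1}x\|>\lambda .$$

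Now let $n=o(N)$ and $\log\log N=o(\log n)$. If $x$ is bounded, the minimax risk is asymptotic to
$$\frac{A^*}{2n\log(N/n)},\qquad A^*=\min_\mu\operatorname{tr}\Big(\int xx^Td\mu\Big)^{-1},\tag{7}$$
where $\mu$ ranges over probability measures on the support of $G_0$. Thus $A^*$ is the classical A-optimal design value. If instead $x\sim N(0,\Omega)$, the minimax risk is asymptotic to
$$\frac{(\operatorname{tr}\Omega^{-1/2})^2}{n\log^2(N/n)}.\tag{8}$$

### 6.2 Example: logistic regression

Let $p_-(x)\le p_+(x)$ be the two conditional class probabilities, and let $\rho<1$. With $\Sigma$ and $\lambda$ as in (6), put $k(x)=\|\Sigma^{-1}x\|/\lambda$. The optimal probabilities for the MSCLE have the following form.

- If $k(x)<2$, both outcomes are discarded.
- If $k(x)>2$, the less likely outcome is always kept. The more likely outcome is kept with probability $\min[1,\{k(x)-1\}p_-(x)/p_+(x)]$.
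- If $k(x)=2$, the two outcomes are kept in equal expected numbers.

In contrast to local case-control sampling, the two classes are not balanced where $k(x)>2$, unless $p_-=p_+$.

### 6.3 Example: logistic regression with an intercept only

Let $\Pr(y=1)=p\le1/2$ and $\rho\le p$. Then
$$V_S(\rho)=\frac4\rho,\qquad V(\rho)=\frac1{\rho(1-p)}.\tag{9}$$
The ratio tends to four for rare events. An optimal design keeps every case in a fraction $\rho/p$ of the data and ignores the rest.

Labels are essential here. At $p=1/2$ and $\rho<1/2$, every influence function for a single probability has variance at least $4(1-\rho)/\rho$, whereas $V(\rho)=2/\rho$.

## 7 Discussion

Theorem 2 replaces optimality within a class of estimating equations by optimality over all one-pass procedures. Theorem 4 shows that little is lost by using the MSCLE, provided that its probabilities are chosen for it. Probabilities chosen for the IPW estimator can lose an unbounded factor.

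The results assume a correctly specified model of fixed dimension, and threshold rules rely heavily on the tails of that model. Assumption 3 does not cover models with only finitely many moments when $N/n$ grows like a power of $n$, and we do not determine the minimax risk there. The procedure in Section 4 proves attainability, but its constants are far too large for routine use. We have not studied the finite-sample performance of the rules in Section 6.

## Appendix A. Proofs and technical details

### A.1 Properties of the information

**Lemma A.1.** *Under any law of $z$, the following statements hold.*

*(a) $I_\Lambda=\sum_j\alpha_jI_{\pi_j}$, and*
$$I_\pi(g)=\max_a\{E(\pi\|g-a\|^2)-\|a-Eg\|^2\}.\tag{A.1}$$
*The maximum is attained at $a=E(g\mid\delta=0)$, or at $a=Eg$ if $E\pi=1$. In particular, $I_\Lambda(g)\le4c(\Lambda)\|g\|_\infty^2$.*

*(b) The map $c\mapsto|g|_c^2$ is concave and nondecreasing on $[0,\infty)$. For $\rho\le1$,*
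$$\rho E\|g-Eg\|^2\le|g|_\rho^2\le\min\{E\|g\|^2,\ 4\rho\|g\|_\infty^2\}.$$

*(c) If $\xi$ is an influence function for a design of cost at most $\rho$, then $(\operatorname{tr}U)^2\le E\|\xi\|^2\,|U^Ts+H|_\rho^2$.*

*Proof.* The first identity holds because $T$ is independent of $z$. By the law of total variance,
$$I_\pi(g)=E\|g-Eg\|^2-\min_aE\{(1-\pi)\|g-a\|^2\}.$$
Since $E\|g-a\|^2=E\|g-Eg\|^2+\|a-Eg\|^2$, this gives (a).

Concavity in (b) follows by mixing designs, and the lower bound follows by taking $\pi\equiv\rho$. The upper bounds follow from Jensen's inequality and (a).

For (c), put $g=U^Ts+H$. Then $\operatorname{tr}U=E(\xi^Tg)=E[\xi^T\{E(g\mid O)-Eg\}]$, and the Cauchy–Schwarz inequality applies. ∎

### A.2 Proof of Proposition 1

The next lemma produces a nearly optimal design together with a nearly least favorable direction. Its proof adapts the perturbation argument behind the equivalence theorems of optimal design (Pukelsheim, 2006).

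**Lemma A.2.** *Fix a law of $z$, $\rho\in(0,1]$ and $\varepsilon\in(0,1/4]$. Let $\sigma(z)\in\mathbb R^d$ be square integrable, with $E\operatorname{Var}(\sigma\mid x)\succeq c_0I$ for some $c_0>0$. Then there are a design $\Lambda$ and a mean zero function $g=U^T\sigma+H(x)$ with the following properties. Write*
$$\xi=E(g\mid O)=\delta(g-a_T)+a_T,\qquad v=E\|\xi\|^2,$$
*and let $C$ depend only on $\varepsilon,d,c_0$.*

1. *$c(\Lambda)\le(1-\varepsilon/2)\rho$ and $\bar\pi(x):=E(\delta\mid x)\ge\varepsilon\rho/2$.*
2. *$E(\xi\mid x)=0$, $E(\xi\sigma^T)=I$ and $U=E(\xi\xi^T)$. In particular, $\operatorname{tr}U=v$.*
3. *$|g|_\rho^2\le(1+5\varepsilon)v$.*
4. *$v\le C/\rho$, $\ \|U\|+\max_j\|a_j\|\le C\sqrt{v/\rho}$, and $E\|a_T\|\le C\sqrt{\rho v}$.*
5. *If $\|\sigma\|_\infty\le L$ with $L\ge1$, then $\|g\|_\infty+\|H\|_\infty\le CL\sqrt{v/\rho}$.*

*Proof.* Call a design *regular* if it gives weight $\varepsilon$ to $\pi\equiv\rho/2$, and weight $1-\varepsilon$ to a design of cost at most $\rho$ whose components all satisfy $E\pi_j\le1-\varepsilon$. Regular designs are closed under mixing and satisfy property 1.

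Take any design $\Lambda_0$ of cost at most $\rho$. Replace each component with $E\pi_j>1-\varepsilon$ by the constant $1-\varepsilon$, and then mix with $\pi\equiv\rho/2$. This gives a regular design $\Lambda'$ with
$$I_{\Lambda'}\ge(1-\varepsilon)^2I_{\Lambda_0}.\tag{A.2}$$

Let $\mathcal H$ be the space of mean zero functions $U^T\sigma+H(x)$ in $L^2$. Since $E\|g\|^2\ge c_0\|U\|^2$, it is a Hilbert space on which $\operatorname{tr}U$ is a continuous linear functional. For regular $\Lambda$ and $g\in\mathcal H$,
$$(\varepsilon\rho/2)E\|g\|^2\le I_\Lambda(g)\le E\|g\|^2.\tag{A.3}$$
Hence
$$v(\Lambda)=\max_{g\in\mathcal H}\{2\operatorname{tr}U-I_\Lambda(g)\}$$
has a unique maximizer $g$. With $\xi=E(g\mid O)$, the first-order condition is $E(\xi^Tg')=\operatorname{tr}U'$ for all $g'=U'^T\sigma+H'\in\mathcal H$. This gives $E(\xi\mid x)=0$ and $E(\xi\sigma^T)=I$. Therefore $E(\xi\xi^T)=E(\xi g^T)=U$ and $v(\Lambda)=E\|\xi\|^2$, which proves property 2.

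Since $d=E(\xi^T\sigma)$, the infimum of $v(\Lambda)$ over regular designs is positive. Put $t=\varepsilon^3\rho^2/8$ and $\eta=\varepsilon t/2$. Choose a regular $\Lambda$ with $v=v(\Lambda)$ within a factor $1+\eta$ of the infimum.

For any regular $\Lambda'$, let $\Lambda_t=(1-t)\Lambda+t\Lambda'$. By (A.3), the bilinear form of $I_{\Lambda'}-I_\Lambda$ has norm at most one. Expanding the objective for $\Lambda_t$ at $g+e$ gives
$$\begin{aligned}(1-\eta)v\le v(\Lambda_t)&\le v-t\{I_{\Lambda'}(g)-v\}+\sup_e\Big\{2t\|g\|_{L^2}\|e\|_{L^2}-\frac{\varepsilon\rho}2\|e\|_{L^2}^2\Big\}\\&\le v-t\{I_{\Lambda'}(g)-v\}+\frac{4t^2v}{(\varepsilon\rho)^2}.\end{aligned}$$
Thus $I_{\Lambda'}(g)\le(1+\varepsilon)v$. Property 3 follows from (A.2), because $(1+\varepsilon)(1-\varepsilon)^{-2}\le1+5\varepsilon$.

By property 3 and Lemma A.1(b), $E\|g\|^2\le3v/\rho$. This bounds $\|U\|$, and then $v=\operatorname{tr}U$ gives $v\le C/\rho$. Next, $a_j=-E(\pi_jg)/(1-E\pi_j)$. Hence $\|a_j\|\le E\|g\|/\varepsilon$ and
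$$E\|a_T\|\le E(\delta\|g\|)/\varepsilon\le\sqrt{\rho v}/\varepsilon .$$
This proves property 4. Finally, $E(\xi\mid x)=0$ can be written as
$$\bar\pi(x)H(x)=-E\{\delta(U^T\sigma-a_T)\mid x\}-Ea_T .$$
Dividing by $\bar\pi(x)\ge\varepsilon\rho/2$ proves property 5. ∎

We now prove Proposition 1. Lemma A.1(c) shows that $V(\rho)$ is at least the supremum in (2). Lemma A.2 with $\sigma=s$ gives
$$V(\rho)\le v\le(1+5\varepsilon)(\operatorname{tr}U)^2/|g|_\rho^2 .$$
Letting $\varepsilon\to0$ proves (2).

By concavity and monotonicity in the cost,
$$|g|_\rho^2=\min_{\lambda\ge0}\Big[\lambda\rho+\sup_\pi\{I_\pi(g)-\lambda E\pi\}\Big].$$
Insert (A.1) and maximize pointwise over $\pi$ to obtain (3). ∎

### A.3 Stability over the neighborhood

Let $\mathcal N_N^+$ be $\mathcal N_N$ with the radius for $\theta$ doubled. In this subsection and the next two, all estimates are uniform over $\mathcal N_N^+$, and constants may depend on the model and on a fixed $\varepsilon$.

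The symbol $\tau$ denotes a sequence that is $o(L^{-k})$ for every fixed $k$. It may change from line to line. Negative powers of $n$ and of $R$ are of this kind. Put $\sigma=s\,1(M\le L)$.

**Lemma A.3.** *Let $P=P_{\theta,G}$ and $P'$ belong to $\mathcal N_N^+$.*

*(a) If $|h|\le1$, then $|E_{P'}h-E_Ph|\le\tau(E_P|h|+\rho)$.*

*(b) For bounded $g$, $\ |g|_{\rho,P'}^2\le(1+\tau)|g|_{\rho,P}^2+\tau\rho\|g\|_\infty^2$.*

*(c) $|s_\theta-\sigma|_{\rho,P}=o(\sqrt\rho)$ and $E_P\operatorname{Var}_P(\sigma\mid x)\to F$.*

*Proof.* Fix $k\ge1$. On $\{M\le L^k\}$, we have $dP'/dP=1+O(L^kn^{-1/3})$. By Assumption 3, the complement has probability $o(\rho L^{-2k})$ under both laws. This proves (a).

For (b), let $K=\|g\|_\infty$ and write (A.1) as
$$I_{\pi,P}(g)=\max_{\|a\|\le2K}\{E_P(\pi\|g-E_Pg-a\|^2)-\|a\|^2\}.$$
By (a), $\|E_{P'}g-E_Pg\|\le\tau K$. A second use of (a) gives
$$I_{\pi,P'}(g)\le I_{\pi,P}(g)+\tau K^2(E_{P'}\pi+\rho).$$
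A design of $P'$-cost at most $\rho$ has $P$-cost at most $(1+\tau)\rho$. Averaging over labels and using concavity in the cost proves (b).

For (c), on $\{M\le L\}$ we have $\|s_\theta-\sigma\|\le2L^2n^{-1/3}$. The part of $s_\theta-\sigma$ on $\{M>L\}$ has $L^2$ norm $o(\sqrt\rho)$. Lemma A.1(b) gives the first claim. The same bounds give $E_P\|s_\theta-\sigma\|^2\to0$. Since $E_P(s_\theta\mid x)=0$,
$$E_P\operatorname{Var}_P(\sigma\mid x)=E_P(\sigma\sigma^T)+o(1)=F+o(1),$$
where the last step uses (a). ∎

**Lemma A.4.** *Apply Lemma A.2 to $\sigma$ and a law $P=P_{\theta,G}$ in $\mathcal N_N^+$.*

*(a) For every $P'=P_{\theta',G'}$ in $\mathcal N_N^+$, $\ |U^Ts_{\theta'}+H|_{\rho,P'}^2\le\{1+5\varepsilon+o(1)\}v$.*

*(b) $(4\rho L^2)^{-1}\le v\le\{1+5\varepsilon+o(1)\}V(\rho)$.*

*(c) The matrix $A=\{E_P(\xi s_\theta^T)\}^{-1}$ equals $I+o(1)$, and $A\xi$ is an influence function at $P$.*

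*Proof.* Properties 3 and 5 and Lemma A.3(b) give $|g|_{\rho,P'}^2\le\{1+5\varepsilon+o(1)\}v$. Also, by property 4 and Lemma A.3(c),
$$|U^T(s_{\theta'}-\sigma)|_{\rho,P'}\le\|U\|\,o(\sqrt\rho)=o(\sqrt v).$$
This proves (a).

Take $P'=P_0$ in (a) and use (2) with $\operatorname{tr}U=v$. This gives the upper bound in (b). The lower bound follows from
$$d=E_P(\xi^T\sigma)\le\sqrt v\,|\sigma|_{\rho,P}\le2L\sqrt{\rho v}.$$
Finally, $\|E_P\{\xi(s_\theta-\sigma)^T\}\|\le\sqrt v\,|s_\theta-\sigma|_{\rho,P}=o(1)$, since $v\le C/\rho$. This proves (c). ∎

### A.4 Proof of Theorem 2(i)

Fix $\varepsilon$ and $B$, and apply Lemma A.4 at $P_0$. Parts (b) and (c) give
$$1-o(1)\le v/V(\rho)\le3 .$$
Subtract a constant from $H$ so that $EH=0$. This does not affect the seminorms.

Put $\kappa=B/\sqrt{Nv}$. For $t\in[-\kappa,\kappa]^d$, define
$$\theta_t=\theta_0+Ut,\qquad dG_t=(1+t^TH)\,dG_0 .$$
Since $U$ is positive semidefinite with trace $v$,
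$$\|Ut\|\le B\sqrt{dv/N}\le CB/\sqrt n,\qquad |t^TH|\le CBL/\sqrt n .$$
The submodel therefore lies in $\mathcal N_N$ for large $N$. Its score is
$$g_t=U^Ts_{\theta_t}+H/(1+t^TH).$$
This differs from $U^Ts_{\theta_t}+H$ by at most $CBL^2\sqrt{v/(\rho n)}$ in supremum norm. Lemmas A.1(b) and A.4(a) give, uniformly in $t$,
$$|g_t|_{\rho,t}^2\le\{1+5\varepsilon+o(1)\}v .$$

Consider any procedure in $\mathcal A_N$. Let $\mathcal F_i$ be the $\sigma$-field generated by $W,O_1,\dots,O_i$, and put
$$S_t=\sum_iE_t\{g_t(z_i)\mid\mathcal F_N\}.$$
Given $\mathcal F_i$, later records are independent of $z_i$. The $i$th term thus equals $E_t\{g_t(z_i)\mid\mathcal F_i\}$, and the terms are martingale differences.

The conditional second moment of the $i$th term is $I_{\pi_i,t}(g_t)\le|g_t|_{c_i,t}^2$, where $c_i=E_t(\delta_i\mid\mathcal F_{i-1})$. Since $\sum_iE_tc_i\le n$, Lemma A.1(b) and Jensen's inequality yield
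$$E_t\|S_t\|^2\le N|g_t|_{\rho,t}^2 .$$

Let $\theta^\circ$ be the projection of $\hat\theta$ onto the compact convex set $\{\theta_t\}$. Then
$$\|\theta^\circ-\theta_t\|^2\le\min\{\|\hat\theta-\theta_t\|^2,\ 4dB^2v/N\}.$$
Let $\mu$ be the product of squared-cosine densities on $[-\kappa,\kappa]$. It vanishes on the boundary and satisfies $\int\|\nabla\log\mu\|^2\mu\le10d/\kappa^2$.

The mechanism that generates the records from the data does not depend on $t$. Integration by parts in the complete-data density therefore gives
$$\int E_t\Big[(\theta^\circ-\theta_t)^T\Big\{\sum_ig_t(z_i)+\nabla\log\mu(t)\Big\}\Big]\mu(t)\,dt=\operatorname{tr}U=v .$$
Fubini's theorem applies because $\theta^\circ$ is bounded and $\sup_tE_t\|g_t\|<\infty$.

As $\theta^\circ$ is $\mathcal F_N$-measurable, the sum can be replaced by $S_t$, which has mean zero. The Cauchy–Schwarz inequality then gives
$$\int E_t\|\theta^\circ-\theta_t\|^2\mu(t)\,dt\ge\frac{v}{N\{1+5\varepsilon+10d/B^2+o(1)\}}.$$
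Hence, uniformly over procedures,
$$\sup_{\mathcal N_N}E_{\theta,G}\min\Big\{\frac{N\|\hat\theta-\theta\|^2}{V(\rho)},\,12dB^2\Big\}\ge\frac{1-o(1)}{1+5\varepsilon+10d/B^2}.$$
Let $N\to\infty$, then $B\to\infty$, and then $\varepsilon\to0$. ∎

### A.5 Proof of Theorem 2(ii)

We first check that the candidates exist. At each $x$, Step 2 maximizes over a compact set of finitely many real variables. This set is nonempty, since it contains $\pi_j\equiv1$, $u_j\equiv b$. The objective and the constraint are jointly continuous in those variables and in the conditional probabilities of the finitely many values of $\tilde\sigma$. A measurable maximizer therefore exists by the measurable maximum theorem (Aliprantis and Border, 2006, Theorem 18.19). The pilot takes only countably many values.

Steps 1 and 3 use $n/L+Nn^{-3/10+o(1)}=o(N)$ observations at most, and they keep at most $2n/L$. Thus $N'/N\to1$.

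Fix $\varepsilon$, and let $P=P_{\theta,G}$ in $\mathcal N_N$ be the true law. By Lemma A.4(b), $V(\rho)/N\ge1/(CnL^2)$. Since $\Theta$ is bounded, events of probability $O(n^{-2})$ contribute $o\{V(\rho)/N\}$ to the risk and can be ignored.

**The pilot.** Along any sequence in $\mathcal N_N$, the laws converge to $P_0$ in total variation and $M^2$ is uniformly integrable. Sample averages of $\ell(\theta')-\ell(\theta_0)$ and of $\ddot\ell(\theta')$ therefore converge to their $P_0$-expectations, uniformly in $\theta'$.

Assumption 2 and the usual expansion of the score equation then show that each group estimator is consistent at the root of the group size. Its error is thus $O_P(L/\sqrt n)$, and it exceeds $L^2/(2\sqrt{dn})$ with probability at most some $p_N\to0$.

At least half of the groups fail in this way with probability at most $2^kp_N^{k/2}=O(n^{-2})$. Outside this event,
$$\|\tilde\theta-\theta\|\le L^2/\sqrt n .\tag{A.4}$$
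We condition on such a pilot. Then $\tilde P=P_{\tilde\theta,G}$ belongs to $\mathcal N_N^+$, and we write $\tilde E$ for its expectation.

**The evaluation.** Let $p=E_Gh>0$ and $\eta=n^{-1/5}$; the case $p=0$ is trivial. In an infinite stream, let $N_h$ be the time at which the $m$th observation is kept. Chernoff's bound gives
$$\Pr(|pN_h/m-1|>\eta)\le2\exp(-\eta^2m/C).$$
Suppose that $|pN_h/m-1|\le\eta$. If the quota is reached, the estimation error is at most $2\eta p$. If it is not reached, then $N_h>m/(\eta\rho)$, so $p\le2\eta\rho$.

Each $h$ is bounded by the $\phi_1$ of its candidate, and there are $n^{o(1)}$ such functions. Hence, with probability $1-O(n^{-2})$, every mixture in every frame satisfies
$$\|(\hat c,\hat D,\hat S)-(c,D,S)\|\le n^{-1/6}(c+\rho).\tag{A.5}$$

**A good rule exists.** Apply Lemma A.4 at $\tilde P$, and put
$$u=\rho A(g-a_T),\qquad r_T=\rho Aa_T,\qquad \omega=\rho^2v .$$
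Then $\rho/(4L^2)\le\omega\le C\rho$ and $\|u\|_\infty\le CL$. For a constant $C_1$,
$$\max_j\|r_j\|\le C_1\sqrt{\omega/\rho},\qquad E\|r_T\|\le C_1\sqrt{\rho\omega}.$$
Since $\delta u+r_T=\rho A\xi$, we have $\tilde E(\delta u+r_T\mid T)=0$ and
$$\tilde E(\delta u\mid x)=-Er_T,\qquad \tilde E(\delta u\,s_{\tilde\theta}^T)=\rho I,\qquad \tilde E\|\delta u+r_T\|^2=\{1+o(1)\}\omega .$$
We convert this design into a rule in three operations.

First, round each $r_j$ coordinatewise toward zero on the lattice of mesh $\zeta=\varepsilon\sqrt{\omega/\rho}/(C_1\sqrt d)$. The squared rounding error is at most $\sqrt d\,\zeta\|r_j\|$, so its mean is at most $\varepsilon\omega$. The number of rounded values is bounded by a constant, and hence by $J$ for large $N$. The nonzero values have total probability at most $E\|r_T\|/\zeta\le C\rho$.

Give the new label $T'=0$ to the value zero, and give labels $1,2,\dots$ to the other values. Round these other values to $R^{-1}\mathbb Z^d$ to obtain $q_1,q_2,\dots$. By independent randomization, move probability less than $\rho/R$ from each nonzero label to label $0$, so that its weight becomes a multiple of $\rho/R$. Then $E\|q_{T'}-r_T\|^2\le\varepsilon\omega+O(\rho/R)$. Because $T'$ depends only on $T$ and on independent randomization,
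$$\tilde E\|\delta u+q_{T'}\|^2=\tilde E\|\delta u+r_T\|^2+E\|q_{T'}-r_T\|^2\le\{1+\varepsilon+o(1)\}\omega .$$

Second, let $b$ be a point of $(\rho/R^2)\mathbb Z^d$ nearest to $-Er_T$. Add $(b+Er_T)/\bar\pi(x)$ to $u$. This changes $u$ by $O(R^{-2})$, enforces (4), and changes the second moment above by $o(\omega)$. We also have
$$\|\tilde\sigma-s_{\tilde\theta}\|\le\sqrt d/R+M\,1(M>R),\qquad \tilde E\{M\,1(M>R)\}\le\rho/R .\tag{A.6}$$
It follows that $\tilde E(\delta u\tilde\sigma^T)=\rho I+O(L\rho/R)$.

Third, define
$$\pi_j=\tilde P(\delta=1\mid x,\tilde\sigma,T'=j),\qquad u_j=\tilde E(u\mid x,\tilde\sigma,T'=j,\delta=1).$$
This averaging preserves (4), $c$ and $D$. By Jensen's inequality, it does not increase $S$. On a $G$-null set of $x$ where (4) may fail, use $\pi_j=1$ and $u_j=b$.

For large $N$, all the size restrictions of Step 2 hold. We have thus found a frame and a rule whose mean profile $\Phi^*=(c^*,D^*,S^*)$ satisfies
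$$c^*\le(1-\varepsilon/2)\rho,\qquad \|D^*-\rho I\|\le CL\rho/R,\qquad S^*+E\|q_T\|^2\le\{1+\varepsilon+o(1)\}\omega .\tag{A.7}$$

**The candidates approximate this rule.** Let $e_0$ be a unit vector, and let $e$ be a point of the net within $R^{-3}$ of it. Every rule satisfies $|(e-e_0)^T\Phi|\le c/R$. Let $\Phi^e$ and $c^e$ belong to the candidate for $e$ in the frame just found. Its pointwise optimality gives
$$e_0^T\Phi^e\ \ge\ e^T\Phi^e-c^e/R\ \ge\ e^T\Phi^*-c^*/R\ \ge\ e_0^T\Phi^*-2\rho/R .$$
This holds for every $e_0$. By the separation theorem, some mixture of candidates has a mean profile within $2\rho/R$ of $\Phi^*$.

By (A.5) and (A.7), this mixture is feasible in Step 4 for large $N$. Using (A.5) again, the selected mixture satisfies
$$c\le(1-4/L+\tau)\rho,\qquad \|D-\rho I\|\le2\rho R^{-1/2},\qquad S+E\|q_T\|^2\le\{1+\varepsilon+o(1)\}\omega .\tag{A.8}$$

**The risk.** Condition on Steps 1–3. By Lemma A.3(a), the selected mixture has $P$-cost at most $(1-3/L)\rho$. Bernstein's inequality shows that Step 4 keeps more than $n-2n/L$ observations with probability at most $\exp\{-n/(3L^2)\}$. It therefore suffices to bound the risk of (5) without stopping and without projection.

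The terms in (5) are independent and identically distributed. By Lemma A.3(a), the trace of the variance of each term is at most
$$E_P\|\delta u_T+q_T\|^2\le S+E\|q_T\|^2+\tau\rho .$$
By (A.8) and Lemma A.4(b), the variance contributes at most
$$\{1+\varepsilon+o(1)\}\frac{\omega}{N'\rho^2}\le\{(1+\varepsilon)(1+5\varepsilon)+o(1)\}\frac{V(\rho)}N .$$

For the bias, let $\Delta=\theta-\tilde\theta$, $w(z)=E(\delta u_T\mid z)$ and $\pi(z)=E(\delta\mid z)$. Then $\|w\|\le L^2\pi$, and $\tilde Ew=b$ by (4). Since $\|\ddot f\|\le2M^2f$, Taylor's formula gives
$$\|E_Pw-b-\tilde E(ws_{\tilde\theta}^T)\Delta\|\le L^2\|\Delta\|^2\sup_{\theta'}E_{\theta',G}(\pi M^2)\le CL^4\rho\|\Delta\|^2 .$$
Here $\theta'$ lies between $\tilde\theta$ and $\theta$. The last bound follows by splitting at $M=L$ and using Lemma A.3(a) and Assumption 3.

By (A.6) and (A.8), $\tilde E(ws_{\tilde\theta}^T)=\rho I+O(\rho R^{-1/2})$. With (A.4), the bias of (5) is therefore
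$$O(R^{-1/2}\|\Delta\|+L^4\|\Delta\|^2)\le\tau/\sqrt n .$$
Its square is $o\{V(\rho)/N\}$. The procedure does not depend on $\varepsilon$, so letting $\varepsilon\to0$ completes the proof. ∎

### A.6 Proof of Proposition 3

Take $\Theta=[-1/2,1/2]$, $\theta_0=0$ and a binary response with
$$\Pr(y=1\mid x)=\tfrac12+\tfrac14\sin(\theta x).$$
Let $x$ take the values $t_k=2^{4^k}$, $k\ge0$, with probabilities $p_k$ proportional to $\exp(-t_k^{1/\gamma})$. Assumptions 1 and 2 hold with $M=Cx$, and $E\exp(M^\beta)<\infty$ for $\beta<1/\gamma$.

Put $n=t_k$ and $N=\lceil n/p_k\rceil$, so that $n\asymp(\log N)^\gamma$. Keeping observations with $x=t_k$ with probability $\rho/p_k$ gives $\Sigma=\rho t_k^2/4$. Hence $V(\rho)/N\le4n^{-3}$.

For large $k$, choose $\Delta\in[n^{-3/4}/2,\,n^{-3/4}]$ such that $\Delta t_k$ is a multiple of the period of the sine. Then $\sin(\Delta t_j)=0$ for all $j\ge k$, and $t_{k-1}=n^{1/4}$. Hence $g=dP_{\Delta,G_0}/dP_0-1$ satisfies $\|g\|_\infty\le1/(2\sqrt n)$.

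Given the past, the chi-squared divergence of the $i$th record under $\Delta$ from that under $0$ is $I_{\pi_i}(g)$. By Lemma A.1(a), it is at most
$$n^{-1}\int\pi_i\,dP_0\le2n^{-1}\int\pi_i\,dP_{\Delta,G_0}.$$
By the chain rule and the budget, the Kullback–Leibler divergence between the two laws of the whole record is at most $2$. Both parameter points belong to $\mathcal N_N$. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) gives a minimax risk of at least $\Delta^2/C\asymp n^{-3/2}$. ∎

### A.7 Proof of Theorem 4

Define
$$Q_\rho(g)=\max_{E\pi\le\rho}E(\pi\|g\|^2).$$
Its square root is a norm. It is concave in $\rho$, and $\rho E\|g\|^2\le Q_\rho(g)\le E\|g\|^2$.

**Part (i).** Write $g=U^Ts+H$. Optimizing first over $H$ and then over $U$ gives
$$\operatorname{tr}\Sigma(\pi)^{-1}=\sup_{U,H}\{2\operatorname{tr}U-E(\pi\|g\|^2)\},$$
with value $+\infty$ if $\Sigma(\pi)$ is singular.

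The expression in braces is concave in $(U,H)$. It is affine and weak-star continuous in $\pi$ on the weak-star compact convex set $\{0\le\pi\le1,\ E\pi\le\rho\}$. By the minimax theorem of Fan (1953), the infimum over $\pi$ is attained and
$$V_S(\rho)=\sup_{U,H}\{2\operatorname{tr}U-Q_\rho(g)\}=\sup_{U\ne0,\,H}\frac{(\operatorname{tr}U)^2}{Q_\rho(g)}.\tag{A.9}$$
The first supremum is attained, since its objective is concave, continuous and coercive on a Hilbert space. Increasing $\pi$ does not decrease $\Sigma(\pi)$, so we may take $E\pi=\rho$.

Thus $\pi$ is optimal if and only if it forms a saddle point with some $g$. The function $g$ is a best response to $\pi$ exactly when $E(\pi g\mid x)=0$ and $E(\pi gs^T)=I$. Equivalently, $g=\Sigma^{-1}\{s-m(x)\}$ with $E[\pi\{s-m(x)\}\mid x]=0$. By the Neyman–Pearson lemma, $\pi$ is a best response to $g$ exactly when (6) holds for some $\lambda\ge0$.

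**Part (ii).** The function $\delta\Sigma(\pi)^{-1}(s-m_\pi)$ is an influence function with second moment $\operatorname{tr}\Sigma(\pi)^{-1}$. Hence $V\le V_S$.

For the other inequality, (2) and (A.9) show that it suffices to prove $|g|_\rho^2\le4Q_\rho(g)$. By concavity, it is enough to prove $I_\pi(g)\le4Q_c(g)$ for a single $\pi$ of cost $c$.

If $c>1/2$, then $I_\pi(g)\le E\|g\|^2\le2Q_c(g)$. If $c\le1/2$, put
$$a=E(g\mid\delta=0),\qquad \pi'=\frac12\Big\{\pi+\frac c{1-c}(1-\pi)\Big\}.$$
Then $\pi'$ takes values in $[0,1]$ and has cost $c$. By (A.1) and Jensen's inequality,
$$I_\pi(g)\le2E(\pi\|g\|^2)+2c\|a\|^2\le4E(\pi'\|g\|^2)\le4Q_c(g).$$
Sharpness follows from (9), which is proved in Section A.8.

**Part (iii).** Since $H=E(g\mid x)$, Jensen's inequality gives $Q_\rho(H)\le Q_\rho(g)$. The triangle inequality then gives $Q_\rho(U^Ts)\le4Q_\rho(g)$. Put
$$V_0(\rho)=\max_{\|U\|=1}\frac{(\operatorname{tr}U)^2}{Q_\rho(U^Ts)}.$$
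By (A.9) and part (ii), $V_0/4\le V\le4V_0$.

As $\rho$ decreases to zero, $Q_\rho(U^Ts)/\rho$ increases to $\operatorname{ess\,sup}\|U^Ts\|^2$. If this limit is infinite for every $U\ne0$, Dini's theorem gives $\rho V_0(\rho)\to0$.

If $u^Ts$ is bounded for a unit vector $u$, then $U=uu^T$ shows that $\rho V_0(\rho)$ is bounded away from zero. Uniform sampling gives $\rho V(\rho)\le\operatorname{tr}F^{-1}$ in all cases. ∎

### A.8 Technical details for the examples

**Linear regression.** Here $s=xe$. Symmetry of $e$ and convexity give $Q_\rho(U^Ts)\le Q_\rho(U^Ts+H)$. Thus $V_S=V_0$, and we may take $m=0$ in (6).

For $g=U^Txe$, the term in braces in (3) equals
$$E\|g\|^2-\lambda+E(\lambda-\|g-a\|^2)_+ .$$
Given $x$, the vector $g$ is centered normal. By the inequality of Anderson (1955), the last expectation is largest at $a=0$. Hence
$$|g|_\rho^2=\min_{\lambda\ge0}\{\lambda\rho+E(\|g\|^2-\lambda)_+\}=Q_\rho(g).$$
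Now (2) gives $V\ge V_0$, so $V=V_S=V_0$.

If $x$ is bounded, then $\log\Pr(\|g\|>t)\sim-t^2/(2a_U^2)$, where $a_U=\operatorname{ess\,sup}\|U^Tx\|$. Therefore $Q_\rho(g)\sim2a_U^2\rho\log(1/\rho)$.

If $x\sim N(0,\Omega)$, then $\log\Pr(\|g\|>t)\sim-t/b_U$, where $b_U$ is the operator norm of $\Omega^{1/2}U$. Therefore $Q_\rho(g)\sim b_U^2\rho\log^2(1/\rho)$.

Pointwise convergence of norms on a finite-dimensional space is uniform on the unit sphere, so we may maximize over $U$ in the limit. The minimax argument of Section A.7 gives $\max_U(\operatorname{tr}U)^2/a_U^2=A^*$. Duality of the operator and trace norms gives $\max_U\operatorname{tr}U/b_U=\operatorname{tr}\Omega^{-1/2}$. Theorem 2 now yields (7) and (8).

**Logistic regression.** Where $E(\pi\mid x)>0$, we have $s-m=x(y-r)$ with $r=\Pr(y=1\mid x,\delta=1)$. If $\lambda=0$, then (6) forces $\pi=1$ wherever $x\ne0$. In that case the remaining budget is irrelevant, and the rule of Section 6.2 holds with $k(x)=\infty$ on $\{x\ne0\}$. Suppose now that $\lambda>0$.

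If nothing is kept at $x$, then (6) and the triangle inequality give $k\le2$. If something is kept, then $0<r<1$, since otherwise the kept outcome would have $s-m=0$. In this case (6) requires $kr\ge1$ and $k(1-r)\ge1$. Hence $k\ge2$, with $r=1/2$ when $k=2$.

For $k>2$, at least one of the two inequalities is strict. If both are strict, both outcomes are always kept and $kp_->1$. Otherwise, one outcome has share $1/k$ of the subsample at $x$ and is always kept. The other has $k-1$ times its sampled mass, so the first is the less likely outcome. This is the stated rule.

**Intercept only.** Put $q=1-p$, $a=p\,\pi(1)$, $b=q\,\pi(0)$ and $c=a+b$. Then $\Sigma(\pi)=ab/(a+b)\le c/4$, with equality when $a=b$. This gives $V_S(\rho)=4/\rho$. Also,
$$I_\pi(s)=pq-\frac{(p-a)(q-b)}{1-c}.$$
For fixed $c\le p$, the product $(p-a)(q-b)$ is concave in $a\in[0,c]$ and is at least $(p-c)q$ at both endpoints. Hence $I_\pi(s)\le cq$, an inequality that is immediate for $c>p$.

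The design in Section 6.3 has information $\rho q$. Thus $|s|_\rho^2=\rho q$, and (2) gives (9). At $p=1/2$, the same endpoint bound gives $I_\pi(s)\le\rho/\{4(1-\rho)\}$ for a single probability. The Cauchy–Schwarz argument of Lemma A.1(c) then proves the last claim of Section 6.3.
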